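\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Multiplicative bases]{Multiplicative bases and the unit vector basis of $c_0$ or $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casazza, Dilworth, Kutzarova and Motakis asked whether a basis satisfying
$\|\alpha\otimes\beta\|\asymp\|\alpha\|\|\beta\|$ must be equivalent to the unit vector basis of
$c_0$ or $\ell_p$, and proved this for bidemocratic bases. We show that democracy alone suffices
unless the fundamental function is of order $n$, and that nothing more is needed when
$\|\alpha\otimes\beta\|=\|\alpha\|\|\beta\|$. In general the answer is negative: there are
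unconditional counterexamples and democratic counterexamples, with constants arbitrarily close to $1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(e_i)$ be a linearly independent sequence in a real or complex Banach space. The product of
$\alpha=\sum_{i=1}^n a_ie_i$ and $\beta=\sum_{j=1}^m b_je_j$, where $b_m\ne0$, is the vector
\[
\alpha\otimes\beta=\sum_{i=1}^n\sum_{j=1}^m a_ib_j\,e_{(i-1)m+j},
\]
and $\alpha\otimes0=0$. For $K\ge1$, call $(e_i)$ \emph{$K$-multiplicative} if
\begin{equation}\label{eq:mult}
K^{-1}\|\alpha\|\|\beta\|\le\|\alpha\otimes\beta\|\le K\|\alpha\|\|\beta\|
\qquad(\alpha,\beta\in\operatorname{span}((e_i))),
\end{equation}
and \emph{multiplicative} if this holds for some $K$. The unit vector basis (u.v.b.) of $c_0$ or
$\ell_p$ is $1$-multiplicative. Casazza, Dilworth, Kutzarova and Motakis \cite{CDKM} asked for a converse.

\begin{question}\label{q}
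Must a semi-normalized multiplicative basis be equivalent to the u.v.b.\ of $c_0$ or of some
$\ell_p$, $1\le p<\infty$?
\end{question}

Building on Altshuler's work on symmetric bases \cite{A}, they obtained a positive answer for
bidemocratic bases, for almost greedy bases, and for bases invariant under spreading. They singled
out unconditional bases as an open case. Recently Berasategui, Bern\'a, Dilworth, Kutzarova and
Oikhberg \cite{BBDKO} obtained further positive answers for minimal systems, with partial democracy
and truncation quasi-greediness in place of the classical greedy-type conditions. On the isometric
side, Aubrun and Nechita \cite{AN} proved that a permutation invariant norm satisfying
\eqref{eq:mult} with $K=1$ is an $\ell_p$ norm (see also \cite{FPP}).

This note strengthens the positive results and settles Question~\ref{q}. Every multiplicative basis
has an \emph{exponent} $p\in[1,\infty]$, determined by $\|\sum_{i=1}^ne_i\|\asymp n^{1/p}$. In
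Section~\ref{sec:dem} we show that the answer is positive for every democratic basis of exponent
$p>1$. Nothing is assumed about the dual basis or about greedy sums, and the equivalence constants
depend only on $K$. The new ingredient is an averaging argument based on the law of large numbers.
In Section~\ref{sec:iso} we prove that every $1$-multiplicative norm is an $\ell_p$ norm, so that
permutation invariance can be dropped from the theorem of Aubrun and Nechita.

The last two sections show that these results are sharp. Section~\ref{sec:unc} gives explicit
unconditional counterexamples to Question~\ref{q} for every $K>1$ and every exponent $1<p<\infty$.
Section~\ref{sec:end} gives counterexamples for every $K>1$ with exponents $1$ and $\infty$. The one
with exponent $1$ is democratic.

\section{Notation and terminology}\label{sec:not}

Unexplained terminology is that of \cite{LT}. A basis means a Schauder basis, whereas a
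\emph{sequence} $(e_i)$ is only assumed to be linearly independent. Put
$E=\operatorname{span}((e_i))$, $E_m=\operatorname{span}(e_1,\dots,e_m)$ and $[m]=\{1,\dots,m\}$.
The $\ell_p$ norm of the coefficients of $\alpha\in E$ is denoted by $\|\alpha\|_p$, and $1/\infty=0$.

For finite $A\subset\mathbb N$ let $\one_A=\sum_{i\in A}e_i$, and let $\lambda(n)=\|\one_{[n]}\|$.
The sequence is \emph{democratic} if there is $\Delta$ with $\|\one_A\|\le\Delta\|\one_B\|$ whenever
$|A|\le|B|$. It is \emph{unconditional for constant coefficients} if
$\|\sum_{i\in A}\pm e_i\|\asymp\|\one_A\|$, uniformly in $A$ and in the signs.

We identify $\alpha=\sum a_ie_i$ with the polynomial $\alpha(z)=\sum a_iz^{i-1}$. For $\beta\in E_m$ put
\[
\alpha\otimes_m\beta=\alpha(z^m)\beta(z).
\]
This product is bilinear, and it equals $\alpha\otimes\beta$ when $b_m\ne0$. Replacing $\beta$ by
$\beta+te_m$ and letting $t\to0$, as in \cite[\S4]{CDKM}, we see that \eqref{eq:mult} implies the same
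inequalities for $\otimes_m$. Since $e_n=e_2\otimes_{n-1}e_1$ for $n\ge2$, multiplicative sequences
are semi-normalized, as noted in \cite{BBDKO}.

When $\alpha_1,\dots,\alpha_n$ are given as elements of $E_m$, their product will mean
\[
\alpha_1\otimes\dots\otimes\alpha_n=\alpha_1(z^{m^{n-1}})\cdots\alpha_{n-1}(z^m)\alpha_n(z)\in E_{m^n}.
\]
If $[m^n]$ is identified with $[m]^n$ lexicographically, this is the usual tensor product. Powers
are written $\alpha^{\otimes n}$, with $\alpha^{\otimes0}=e_1$. For a $K$-multiplicative sequence and $n\ge1$,
\begin{equation}\label{eq:powers}
K^{-n}\|\alpha\|^n\le\|\alpha^{\otimes n}\|\le K^n\|\alpha\|^n,
\qquad \|\alpha^{\otimes n}\|_p=\|\alpha\|_p^n .
\end{equation}

The next lemma, which defines the exponent, is known (see \cite[proof of Theorem 2.a.9]{LT} and \cite{CDKM}).

\begin{lemma}\label{lem:exp}
Let $(e_i)$ be $K$-multiplicative, and either basic or democratic. Then there is $p\in[1,\infty]$
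with $K^{-1}n^{1/p}\le\lambda(n)\le Kn^{1/p}$ for all $n$.
\end{lemma}

\begin{proof}
We have $K^{-1}\lambda(m)\lambda(n)\le\lambda(mn)\le K\lambda(m)\lambda(n)$. By Fekete's lemma
$\ell(n)=\lim_k\lambda(n^k)^{1/k}$ exists, and it lies between $\lambda(n)/K$ and $K\lambda(n)$.
Under either hypothesis there is $C$ with $\lambda(m)\le C\lambda(n)$ for $m\le n$. Placing $n^k$
between consecutive powers of $2$ gives $\ell(n)=n^s$, where $s=\log_2\ell(2)$. Finally $0\le s\le1$,
because $\lambda(1)/C\le\lambda(n)\le n\sup_i\|e_i\|$.
\end{proof}

\section{Democratic bases}\label{sec:dem}

Our main positive result holds for arbitrary sequences.

\begin{theorem}\label{thm:dem}
Let $(e_i)$ be a democratic $K$-multiplicative sequence of exponent $p$. If $p=1$, assume also that
\begin{equation}\label{eq:signs}
\inf_n\,\min_{\pm}\frac1n\Big\|\sum_{i=1}^n\pm e_i\Big\|>0 .
\end{equation}
Then $K^{-1}\|\alpha\|_p\le\|\alpha\|\le K\|\alpha\|_p$ for all $\alpha\in E$.
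\end{theorem}

The upper estimate is proved as in \cite[\S3]{CDKM}, following Altshuler. The lower estimate comes
from the next lemma. Roughly, it says that if a norm lies below the $\ell_p$ norm and is comparable to
it on the powers of $g$, then the functional which norms $g$ in $\ell_p$ is bounded.

\begin{lemma}\label{lem:lln}
Let $(e_i)$ be $K$-multiplicative, and suppose that $\|\beta\|\le K\|\beta\|_p$ for all $\beta\in E$.
Let $\emptyset\ne A\subset[m]$, where $A=[m]$ if $p=1$ and $|A|=1$ if $p=\infty$. Let
$g=\sum_{i\in A}\varepsilon_ie_i\in E_m$ with $\varepsilon_i=\pm1$, and suppose that
$\|g^{\otimes k}\|\ge c|A|^{k/p}$ for some $c>0$ and all $k\ge1$. Then, for all
$\alpha=\sum a_ie_i\in E_m$,
\[
\Big|\sum_{i\in A}\varepsilon_ia_i\Big|\le c^{-1}K^4|A|^{1-1/p}\|\alpha\| .
\]
\end{lemma}

\begin{proof}
Define a linear map $D_k\colon E_m\to E_{m^k}$ by
\[
D_k\beta=\frac1k\sum_{j=1}^k g^{\otimes(j-1)}\otimes\beta\otimes g^{\otimes(k-j)}.
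\]
We have $\|g^{\otimes j}\|\le K|A|^{j/p}$ for $j\ge0$. Applying \eqref{eq:mult} twice to each summand gives
\begin{equation}\label{eq:Dk}
\|D_k\alpha\|\le K^4|A|^{(k-1)/p}\|\alpha\| .
\end{equation}
Put $t=|A|^{-1}\sum_{i\in A}\varepsilon_ia_i$, and write $\alpha=tg+h+h'$, where $h=\sum h_ie_i$ is
supported in $A$ and $h'$ is supported in $[m]\setminus A$. Then $\sum_{i\in A}\varepsilon_ih_i=0$.
We claim that
\begin{equation}\label{eq:small}
\|D_kh\|_p+\|D_kh'\|_p=o(|A|^{k/p})\qquad(k\to\infty).
\end{equation}

If $p=\infty$ then $h=0$. Otherwise, observe that $D_kh$ is supported in $A^k$ and that its
coefficient at $(i_1,\dots,i_k)\in A^k$ is
$\varepsilon_{i_1}\cdots\varepsilon_{i_k}\,k^{-1}\sum_j\varepsilon_{i_j}h_{i_j}$. Hence
\[
|A|^{-k}\|D_kh\|_p^p=\mathbb E\Big|\frac{\xi_1+\dots+\xi_k}{k}\Big|^p,
\]
where the $\xi_j$ are independent copies of $\varepsilon_ih_i$, with $i$ uniform in $A$. These
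variables are bounded and have mean zero, so the expectation tends to $0$ by the law of large numbers.

If $p=1$ then $h'=0$. Otherwise, observe that the $j$th summand of $D_kh'$ is supported on the
tuples whose $j$th entry is the only one outside $A$. The summands are thus disjointly supported, and
\[
\|D_kh'\|_p=k^{1/p-1}|A|^{(k-1)/p}\|h'\|_p .
\]
This proves \eqref{eq:small}.

Now $tg^{\otimes k}=D_k\alpha-D_kh-D_kh'$. By \eqref{eq:Dk}, \eqref{eq:small} and the upper $\ell_p$ estimate,
\[
c|t||A|^{k/p}\le K^4|A|^{(k-1)/p}\|\alpha\|+o(|A|^{k/p}).
\]
Divide by $|A|^{k/p}$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dem}]
By democracy and Lemma~\ref{lem:exp}, there are $c,C>0$ such that
\begin{equation}\label{eq:dem}
c|A|^{1/p}\le\|\one_A\|\le C|A|^{1/p}
\end{equation}
for all finite nonempty $A$. Fix $\alpha\in E_m$. Partition $[m]^n$ into classes, two tuples being in
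the same class if one is a rearrangement of the other. There are at most $(n+1)^m$ classes, and the
coefficients of $\alpha^{\otimes n}$ take a constant value $t_A$ on each class $A$. The number
$M_n=\max_A|t_A||A|^{1/p}$ satisfies
\begin{equation}\label{eq:types}
M_n\le\|\alpha^{\otimes n}\|_p=\|\alpha\|_p^n\le(n+1)^mM_n .
\end{equation}
By \eqref{eq:powers}, \eqref{eq:dem} and \eqref{eq:types},
\[
K^{-n}\|\alpha\|^n\le\sum_A|t_A|\|\one_A\|\le C(n+1)^m\|\alpha\|_p^n .
\]
Taking $n$th roots and letting $n\to\infty$, we get $\|\alpha\|\le K\|\alpha\|_p$. Since $\alpha$ was
arbitrary, Lemma~\ref{lem:lln} is now available.

We claim that $M_n\le C'\|\alpha^{\otimes n}\|$, with $C'$ independent of $n$. Suppose first that
$1<p<\infty$. For a class $A$, let $g=\one_A\in E_{m^n}$. Then $g^{\otimes k}$ is the indicator of a
set of size $|A|^k$, so \eqref{eq:dem} gives the hypothesis of the lemma. Its conclusion, for the
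vector $\alpha^{\otimes n}$, is $|t_A||A|^{1/p}\le c^{-1}K^4\|\alpha^{\otimes n}\|$, as claimed.

If $p=\infty$, the lemma applied to singletons gives $\|\beta\|_\infty\le c^{-1}K^4\|\beta\|$ for all
$\beta\in E$. If $p=1$, then by \eqref{eq:signs} the lemma applies, with one constant, to every
$g=\sum_{i=1}^l\pm e_i\in E_l$. It gives
\[
\|\beta\|_1\le2\max_\pm\Big|\sum_i\pm b_i\Big|\le C'\|\beta\|
\qquad\Big(\beta=\sum b_ie_i\in E\Big).
\]
In these two cases the claim follows from $M_n\le\|\alpha^{\otimes n}\|_p$.

The claim, \eqref{eq:powers} and \eqref{eq:types} yield
$\|\alpha\|_p^n\le C'(n+1)^mK^n\|\alpha\|^n$. Taking $n$th roots again gives $\|\alpha\|_p\le K\|\alpha\|$.
\end{proof}

\begin{corollary}\label{cor:dem}
A democratic multiplicative sequence is equivalent to the u.v.b.\ of $c_0$ or $\ell_p$ if it is
either unconditional for constant coefficients or weakly null. In particular, Question~\ref{q} has a
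positive answer for democratic bases of reflexive spaces.
\end{corollary}

\begin{proof}
Only exponent $1$ needs attention. In that case unconditionality for constant coefficients implies
\eqref{eq:signs}. On the other hand, the proof of the upper estimate did not use \eqref{eq:signs}.
So Lemma~\ref{lem:lln} always applies to $g=\one_{[m]}$, with $c=1/K$, and shows that
$\sum a_ie_i\mapsto\sum a_i$ is bounded. Hence a sequence of exponent $1$ is not weakly null.
\end{proof}

\begin{remark}\label{rem:compare}
Bidemocratic bases and almost greedy bases are democratic and unconditional for constant
coefficients \cite{DKKT,W}. So Corollary~\ref{cor:dem} contains \cite[Theorems 3.1 and 5.1]{CDKM}. For
multiplicative minimal systems, partial democracy is equivalent to democracy \cite{BBDKO}, and may
therefore replace it above.

For $p=1$ the proof uses only \eqref{eq:signs} and the right half of \eqref{eq:dem}, which is then the
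triangle inequality. Thus a multiplicative sequence satisfying \eqref{eq:signs} is equivalent to the
u.v.b.\ of $\ell_1$. For bases this also follows from \cite[\S4]{CDKM}, where the theorems of Elton and
Szemer\'edi are used.
\end{remark}

\section{An isometric characterization}\label{sec:iso}

When $K=1$, no further hypothesis is needed.

\begin{theorem}\label{thm:iso}
Suppose that $\|\alpha\otimes\beta\|=\|\alpha\|\|\beta\|$ for all $\alpha,\beta\in E$. Then there is
$p\in[1,\infty]$ such that $\|\alpha\|=\|\alpha\|_p$ for all $\alpha\in E$.
\end{theorem}

We first show that the shift has almost invariant vectors. That multiplicativity implies translation
invariance was observed in \cite{BBDKO}.

\begin{lemma}\label{lem:shift}
If $(e_i)$ is $1$-multiplicative, then it is normalized, $\|z\alpha\|=\|\alpha\|$ for all
$\alpha\in E$, and
\[
\inf\{\|(1-z)\gamma\|:\gamma\in E,\ \|\gamma\|=1\}=0 .
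\]
\end{lemma}

\begin{proof}
The identities $e_1=e_1\otimes e_1$, $e_n=e_2\otimes_{n-1}e_1$ and $e_4=e_2\otimes e_2$ give
$\|e_n\|=1$ for all $n$. For $\alpha\in E_m$ we have
$e_2\otimes_{m+2}\alpha=e_2\otimes_{m+1}(z\alpha)$, so $\|z\alpha\|=\|\alpha\|$. The norm therefore
extends to a translation invariant norm on Laurent polynomials. Since
$\alpha(z^m)=\alpha\otimes_me_1$, the extension satisfies $\|f(z^m)\|=\|f\|$ for $m\ge1$.

Suppose that the infimum is $\delta>0$, and let $u_n=1+z+\dots+z^{n-1}$. Then
$\lambda(n)=\|u_n\|\le\|1-z^n\|/\delta\le2/\delta$. For a Laurent polynomial $f=\sum f_tz^t$,
\[
\Big\|\frac1n\sum_{m=1}^nf(z^m)-f_0\Big\|
\le\sum_{t\ne0}\frac{|f_t|}{n}\Big\|\sum_{m=1}^nz^{tm}\Big\|
=\frac{\lambda(n)}n\sum_{t\ne0}|f_t|\longrightarrow0 .
\]
Thus $|f_0|\le\|f\|$, and by translation $|f_t|\le\|f\|$ for all $t$. The ordinary square $u_n^2$ has
a coefficient equal to $n$. So
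\[
\delta^2n\le\delta^2\|u_n^2\|\le\|(1-z)^2u_n^2\|=\|(1-z^n)^2\|\le4
\]
for every $n$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\alpha\in E_r$, $\beta\in E_s$ and $m=r+s$. For every $\gamma\in E$,
\[
\gamma\otimes_m(\alpha+z^r\beta)-z^r\big(\gamma\otimes_m(\beta+z^s\alpha)\big)
=\big((1-z)\gamma\big)\otimes_m\alpha .
\]
If $\|\gamma\|=1$, it follows that
\[
\big|\,\|\alpha+z^r\beta\|-\|\beta+z^s\alpha\|\,\big|\le\|(1-z)\gamma\|\|\alpha\| .
\]
By Lemma~\ref{lem:shift}, $\|\alpha+z^r\beta\|=\|\beta+z^s\alpha\|$. The right side does not involve
$r$, and $\alpha$ also belongs to $E_{r+1}$. Hence $\|\alpha+z^r\beta\|=\|\alpha+z^{r+1}\beta\|$.
Together with translation invariance, this says that inserting a zero anywhere in the coefficient
sequence preserves the norm. In other words, $(e_i)$ is isometrically invariant under spreading.

We next use an averaging argument of Brunel and Sucheston \cite{BS}; compare \cite[\S6]{CDKM}. Put
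$d=\|e_1-e_2\|>0$. Spreading the vector $(\sum a_ie_i)\otimes(e_1-e_2)$ gives
\[
\Big\|\sum_{i=1}^ma_i(e_{t_i}-e_{t_i+1})\Big\|=d\,\Big\|\sum_{i=1}^ma_ie_i\Big\|
\quad\text{whenever }t_{i+1}\ge t_i+2\text{ for all }i<m.
\]
Fix $j$ and $n$. Choose the $t_i$, $i\ne j$, so that $t_j$ can run through $n$ consecutive values, and
average over these values. The $j$th term telescopes to a vector of norm at most $2|a_j|/n$. The sum
of the other terms has norm $d\|\sum_{i\ne j}a_ie_i\|$. Letting $n\to\infty$, we get
$\|\sum_{i\ne j}a_ie_i\|\le\|\sum_ia_ie_i\|$.

Consequently $\|\one_A\|=\lambda(|A|)$ is nondecreasing in $|A|$, and
$\|\sum_{i=1}^n\pm e_i\|\ge\lambda(\lceil n/2\rceil)$. So $(e_i)$ is democratic, and it satisfies
\eqref{eq:signs} if its exponent is $1$. Now apply Theorem~\ref{thm:dem} with $K=1$.
\end{proof}

\section{Unconditional bases}\label{sec:unc}

Unconditionality cannot take the place of democracy in Theorem~\ref{thm:dem}.

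\begin{theorem}\label{thm:unc}
Let $1<p<\infty$ and $K>1$. There is a normalized, $1$-unconditional, $K$-multiplicative basis of
exponent $p$ which is not democratic. In particular, it is not equivalent to the u.v.b.\ of $c_0$ or
of any $\ell_q$.
\end{theorem}

\begin{proof}
Choose an integer $k\ge2$ so large that $r=p(2k-1)/(2k)\ge1$ and $(2k-1)^{1/(2k)}\le K$. For a
finitely supported sequence $\alpha=\sum a_ie_i$, put
\[
f_\alpha(z)=\sum_i|a_i|^rz^{i-1},\qquad\|\alpha\|=\|f_\alpha\|_{L_{2k}(\mathbb T)}^{1/r},
\]
where the circle $\mathbb T$ carries normalized Lebesgue measure. Explicitly,
\begin{equation}\label{eq:energy}
\|\alpha\|^{2kr}=\sum_{i_1+\dots+i_k=j_1+\dots+j_k}|a_{i_1}\cdots a_{i_k}a_{j_1}\cdots a_{j_k}|^r .
\end{equation}
This expression is nondecreasing in each $|a_i|$, which is the observation behind the
Hardy--Littlewood majorant property for even exponents. Together with the convexity of $|t|^r$ and
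the triangle inequality in $L_{2k}$, this shows that $\{\alpha:\|\alpha\|\le1\}$ is convex. So
$\|\cdot\|$ is a norm, and $(e_i)$ is a normalized $1$-unconditional basis of the completion.

Write $|f_\alpha(z)|^{2k}=\sum_{t\in\Z}c_\alpha(t)z^t$ on $\mathbb T$. Both this function and its
coefficients are nonnegative, so $0\le c_\alpha(t)\le c_\alpha(0)=\|\alpha\|^{2kr}$. If $\beta\in E_m$,
then $c_\beta(t)=0$ for $|t|\ge km$, and $f_{\alpha\otimes_m\beta}(z)=f_\alpha(z^m)f_\beta(z)$. Therefore
\[
\|\alpha\otimes_m\beta\|^{2kr}=\sum_{|t|\le k-1}c_\alpha(t)c_\beta(-mt).
\]
The sum has $2k-1$ nonnegative terms, the largest being the one with $t=0$. Hence
\[
\|\alpha\|\|\beta\|\le\|\alpha\otimes_m\beta\|\le(2k-1)^{1/(2kr)}\|\alpha\|\|\beta\|
\le K\|\alpha\|\|\beta\| .
\]

By \eqref{eq:energy}, $\|\one_A\|^{2kr}$ counts the solutions of $i_1+\dots+i_k=j_1+\dots+j_k$ in $A$.
For $A=[n]$ there are at most $n^{2k-1}$ solutions, and at least $n^{2k}/(kn)$ by the Cauchy--Schwarz
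inequality. So $\lambda(n)\asymp n^{1/p}$. For $A=\{(k+1)^j:1\le j\le n\}$, uniqueness of expansions in
base $k+1$ forces $(j_1,\dots,j_k)$ to be a rearrangement of $(i_1,\dots,i_k)$. There are then at most
$k!\,n^k$ solutions. Since $k<2k-1$, the basis is not democratic.
\end{proof}

\section{Bases of exponent $1$ or $\infty$}\label{sec:end}

Part (a) of the next theorem shows that \eqref{eq:signs} cannot be omitted from Theorem~\ref{thm:dem}.

\begin{theorem}\label{thm:end}
Let $K>1$.
\begin{itemize}
\item[(a)] There is a $K$-multiplicative basis, not equivalent to the u.v.b.\ of $\ell_1$, such that
$\|\sum a_ie_i\|=\sum a_i$ whenever all $a_i\ge0$. In particular, it is democratic with constant $1$.
\item[(b)] There is a $K$-multiplicative basis, not equivalent to the u.v.b.\ of $c_0$, such that
$1\le\lambda(n)\le K$ for all $n$.
\end{itemize}
\end{theorem}

We work on all the lattices $\Z^d$ at once, because there the tensor product is commutative up to a
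permutation of coordinates. For $d\ge0$, let $V_d$ be the span of the point masses $\delta_u$,
$u\in\Z^d$. Thus $V_0$ is the scalar field. For functions $x$ on $\Z^d$ and $y$ on $\Z^{d'}$, put
$(x\boxtimes y)(u,u')=x(u)y(u')$, and let $x^{\boxtimes0}=1\in V_0$. Fix $0<\tau\le1$ with $9^\tau\le K$, and set
\[
L=3^\tau,\qquad\theta=2^{-\tau/8},\qquad w=\tfrac14(\delta_0+\delta_1+\delta_2-\delta_3)\in V_1 .
\]

A \emph{letter} is a linear operator of one of the following types:
\begin{itemize}
\item[(I)] $\delta_u\mapsto\delta_{\sigma(u)}$, where $\sigma\colon\Z^d\to\Z^{d'}$ is affine;
\item[(II)] $\delta_u\mapsto\delta_{\sigma(u)}$, where $\sigma$ replaces the coordinate $u_j$ by
$\lfloor u_j/m\rfloor$, for some fixed $j$ and $m\in\mathbb N$;
\item[(III)] multiplication by the indicator of $\{u:u_j\ge0\}$, for some fixed $j$.
\end{itemize}
A \emph{word} $S$ is a finite composable string of letters, which acts as their composition. Its
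\emph{cost} is $\kappa(S)=L^k$, where $k$ is the number of its letters of types (II) and (III).
Tensoring a letter with an identity gives a letter of the same type. So if $S$ and $S'$ are words,
then $S\boxtimes S'=(S\boxtimes\mathrm{Id})(\mathrm{Id}\boxtimes S')$ is a word of cost $\kappa(S)\kappa(S')$.

The proof rests on three lemmas. The first two show that cheap words have small correlation with
the powers of $w$. They use the method of Chattopadhyay, Lovett and Vinyals \cite{CLV} from
communication complexity, in which a partition into rectangles is measured by a fractional power of the
areas. A \emph{rectangle} here is a product $A\times B$ of finite sets whose cardinalities are powers of $2$.

\begin{lemma}\label{lem:rect}
Let $R=A\times B$ be a rectangle, and let $f\colon A\to\mathbb R$ and $g\colon B\to\mathbb R$. Then $R$
can be partitioned into rectangles $R'$, on each of which $f(a)+g(b)$ is either always negative or
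always nonnegative, so that $\sum|R'|^{7/8}\le3|R|^{7/8}$.
\end{lemma}

\begin{proof}
We use induction on $|R|$, the case $|R|=1$ being trivial. Order $A$ by the values of $f$ and $B$ by
the values of $g$. Cut each side having more than one point into a lower and an upper half. This
produces $\nu\in\{2,4\}$ rectangles of equal size. No value of $f(a)+g(b)$ on the lowest of them
exceeds any value on the highest, so one of these two already has the required property. Keep it, and
apply the inductive hypothesis to the other $\nu-1$. The resulting sum is at most
$(3\nu-2)\nu^{-7/8}|R|^{7/8}$, and both $4\cdot2^{-7/8}$ and $10\cdot4^{-7/8}$ are less than $3$.
\end{proof}

\begin{lemma}\label{lem:corr}
If $n\ge0$ and $S\colon V_n\to V_0$ is a word, then $|Sw^{\boxtimes n}|\le\kappa(S)\theta^n$.
\end{lemma}

\begin{proof}
Let $\Omega=\{0,1\}^n$, and put $\mu(R)=4^{-n}|R|$ for $R\subset\Omega\times\Omega$. We claim that for
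each word $S\colon V_n\to V_d$ of cost $L^k$ there are a family $\mathcal R$ of disjoint rectangles in
$\Omega\times\Omega$ and maps $\phi_R,\psi_R\colon\Omega\to\Z^d$ such that
\[
Sw^{\boxtimes n}=4^{-n}\sum_{R\in\mathcal R}\sum_{(a,b)\in R}(-1)^{a\cdot b}\delta_{\phi_R(a)+\psi_R(b)},
\qquad\sum_{R\in\mathcal R}\mu(R)^{7/8}\le3^k .
\]
For the empty word take the single rectangle $\Omega\times\Omega$, with $\phi(a)=2a$ and $\psi(b)=b$.
Suppose that the claim holds for $S$, and apply one more letter. For type (I), with
$\sigma(u)=Mu+u_0$, replace $\phi_R,\psi_R$ by $M\phi_R+u_0,M\psi_R$. For the other types let $s=s(a)$
and $t=t(b)$ be the $j$th coordinates of $\phi_R(a)$ and $\psi_R(b)$. For type (III), partition each
$R$ by applying Lemma~\ref{lem:rect} to $s+t$, and discard the pieces on which $s+t<0$. For type (II),
note that
\[
\lfloor(s+t)/m\rfloor=\lfloor s/m\rfloor+\lfloor t/m\rfloor+\eta,
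\]
where $\eta=1$ if the fractional parts satisfy $\{s/m\}+\{t/m\}-1\ge0$, and $\eta=0$ otherwise. Use
Lemma~\ref{lem:rect} to partition each $R$ into pieces on which $\eta$ is constant. On each piece the
new coordinate is again a function of $a$ plus a function of $b$. This proves the claim.

Now let $d=0$. The matrix $((-1)^{a\cdot b})_{a,b\in\Omega}$ is $2^{n/2}$ times an orthogonal matrix.
So $|\sum_{(a,b)\in R}(-1)^{a\cdot b}|\le2^{n/2}|R|^{1/2}$ (Lindsey's lemma). The contribution of $R$
to $Sw^{\boxtimes n}$ therefore has modulus at most
\[
\min\{\mu(R),\,2^{-n/2}\mu(R)^{1/2}\}\le\mu(R)^{3/4}\big(2^{-n/2}\mu(R)^{1/2}\big)^{1/4}
=2^{-n/8}\mu(R)^{7/8}.
\]
Hence $|Sw^{\boxtimes n}|\le\min\{1,3^k2^{-n/8}\}\le(3^k2^{-n/8})^\tau=\kappa(S)\theta^n$.
\end{proof}

The third lemma turns submultiplicative seminorms into multiplicative ones. Let $U_d$ $(d\ge0)$ be
linear spaces of functions on $\Z^d$, with $U_0=V_0$ and $U_d\boxtimes U_{d'}\subset U_{d+d'}$. Let
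$\mathcal T$ be a family of linear maps between these spaces, each with a cost $\kappa(T)\ge1$. Assume
that $\mathcal T$ contains all permutations of coordinates, with cost $1$. Assume also that for
$T,T'\in\mathcal T$ it contains a map $T\boxtimes T'$, of cost $\kappa(T)\kappa(T')$, which sends each
$x\boxtimes y$ to $Tx\boxtimes T'y$. A family $N$ of seminorms, one on each $U_d$, is \emph{admissible} if
\[
N(1)=1\text{ on }U_0,\quad N(x\boxtimes y)\le N(x)N(y),\quad N(Tx)\le\kappa(T)N(x)\ \ (T\in\mathcal T).
\]
Such a family is invariant under permutations of coordinates. The argument below is adapted from
Berkovich's proof that a commutative Banach ring has a bounded multiplicative seminorm
\cite[Theorem 1.2.1]{B}.

\begin{lemma}\label{lem:min}
Let $N_0$ be admissible, let $v\in U_d$, and suppose that $r=\lim_nN_0(v^{\boxtimes n})^{1/n}>0$. Then
there is an admissible $N\le N_0$ such that $N(v)=r$ and $N(x\boxtimes y)=N(x)N(y)$ for all $x,y$.
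\end{lemma}

\begin{proof}
In this proof we write $xy$ for $x\boxtimes y$. We use two operations on an admissible family $N$.

First, let $\rho N(x)=\lim_nN(x^n)^{1/n}$. The limit exists by Fekete's lemma, $\rho N\le N$, and
$\rho N(x^n)=\rho N(x)^n$. Given $x,y$ in the same space and $\varepsilon>0$, choose $C$ such that
$N(x^j)\le C(\rho N(x)+\varepsilon)^j$ for all $j\ge0$, and likewise for $y$. By permutation invariance,
\[
N((x+y)^n)\le\sum_{j=0}^n\binom njN(x^j)N(y^{n-j})\le C^2\big(\rho N(x)+\rho N(y)+2\varepsilon\big)^n .
\]
So $\rho N$ is a family of seminorms. It is admissible, because $(xy)^n$ is a permutation of $x^ny^n$,
and $(Tx)^n=T^{\boxtimes n}x^n$ where $T^{\boxtimes n}$ has cost $\kappa(T)^n$.

Second, suppose that $N(y^n)=N(y)^n>0$ for all $n$. The sequence $N(xy^n)/N(y)^n$, $n\ge0$, is
nonincreasing. Its limit $N^y(x)$ defines a family of seminorms with $N^y\le N$, $N^y(1)=1$ and
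\begin{equation}\label{eq:Ny}
N^y(xy)=N^y(x)N(y).
\end{equation}
This family is admissible, because $N(xx'y^{2n})\le N(xy^n)N(x'y^n)$ and
$(Tx)y^n=(T\boxtimes\mathrm{Id})(xy^n)$.

Let $\mathcal N$ be the set of admissible $N\le N_0$ such that $N(xv)=rN(x)$ for all $x$. It contains
$(\rho N_0)^v$ by \eqref{eq:Ny}. By permutation invariance it is stable under both operations. The
pointwise infimum of a chain in $\mathcal N$ belongs to $\mathcal N$, so Zorn's lemma gives a minimal
element $N$. Then $N=\rho N$. Hence $N^y$ is defined whenever $N(y)>0$, and $N^y=N$ by minimality. Now
\eqref{eq:Ny} gives $N(xy)=N(x)N(y)$. This also holds when $N(y)=0$, by submultiplicativity.
Finally, $N(v)=rN(1)=r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
Put $e_i=\delta_{i-1}\in V_1$ for $i\ge1$. We shall use the following words. The sum of the
coefficients, $\Sigma\colon V_1\to V_0$, is of type (I). Restricting one coordinate to a half-line has
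cost $L$ (conjugate a letter of type (III) by an affine bijection). Hence restricting it to an
interval has cost $L^2$. Let $P_m\colon V_2\to V_2$ restrict the second coordinate to $[0,m-1]$, and let
\[
J_m\delta_{(s,t)}=\delta_{ms+t},\qquad
Q_m\delta_u=\delta_{(\lfloor u/m\rfloor,\;u-m\lfloor u/m\rfloor)} .
\]
Then $J_m$ has cost $1$. The map $Q_m$ is a word of cost $L$: apply $u\mapsto(u,u)$, then a letter of
type (II), then $(s,t)\mapsto(s,t-ms)$.

(a) Take $U_d=V_d$, and let $\mathcal T$ consist of the words. Define
\[
N_0(x)=\inf\Big\{\sum_j|t_j|\kappa(S_j)\theta^{n_j}:x=\sum_jt_jS_jw^{\boxtimes n_j}\Big\},
\]
where the sums are finite, the $t_j$ are scalars, the $S_j$ are words, and $n_j\ge0$. Each $\delta_u$ is
the image of $1=w^{\boxtimes0}$ under a letter of type (I), so $N_0(x)\le\|x\|_1$. Also
$N_0(w)\le\theta$. Lemma~\ref{lem:corr} gives $N_0(1)\ge1$. Since words can be composed and tensored,
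$N_0$ is admissible. Let $N$ be given by Lemma~\ref{lem:min} with $v=1\in U_0$, and put
$\|\alpha\|=N(\alpha)$ for $\alpha\in E$.

Restricting to one point and applying $\Sigma$ gives $\|\alpha\|_\infty\le L^2\|\alpha\|$, so this is a
norm. The partial sum projections have norm at most $L$, so $(e_i)$ is a basis of the completion. Since
$|\Sigma\alpha|\le\|\alpha\|\le\|\alpha\|_1$, the norm has the stated value when the coefficients are
nonnegative. For $\beta\in E_m$ we have $J_m(\alpha\boxtimes\beta)=\alpha\otimes_m\beta$ and
$Q_m(\alpha\otimes_m\beta)=\alpha\boxtimes\beta$. Therefore
\[
L^{-1}\|\alpha\|\|\beta\|\le\|\alpha\otimes_m\beta\|\le\|\alpha\|\|\beta\| .
\]
Finally, $\|w^{\otimes n}\|\le\theta^n\to0$, whereas $\|w^{\otimes n}\|_1=1$.

(b) Write $\langle f,x\rangle=\sum_uf(u)x(u)$. For a word $S\colon V_d\to V_{d'}$ and any function $f$
on $\Z^{d'}$, define the transpose by $(S^*f)(u)=\langle f,S\delta_u\rangle$. Let $U_d$ be the span of
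the functions $S^*1$, where $S\colon V_d\to V_0$ is a word. Let $\mathcal T$ consist of the transposes
of words, with $\kappa(S^*)=\kappa(S)$. Since $(ST)^*=T^*S^*$ and
$(S\boxtimes T)^*(f\boxtimes g)=S^*f\boxtimes T^*g$, the assumptions preceding Lemma~\ref{lem:min} hold. Define
\[
N_0(f)=\inf\Big\{\sum_j|t_j|\kappa(S_j):f=\sum_jt_jS_j^*1\Big\}.
\]
A word sends a point mass to a point mass or to $0$, so each $S^*1$ takes values in $\{0,1\}$. It
follows that $N_0(1)=1$, and $N_0$ is admissible. The indicator of a finite interval of $\Z$ belongs to
$U_1$, and $N_0$ is at most $L^2$ on it. In particular $V_1\subset U_1$.

Let $y=w^{\otimes32}\in V_1$ and $v=4^{32}y$. Then $\|v\|_\infty=1$ and $\langle v,y\rangle=1$. Moreover
$y=Jw^{\boxtimes32}$ for a letter $J$ of type (I). By Lemma~\ref{lem:corr}, every word
$S\colon V_n\to V_0$ satisfies
\[
|\langle S^*1,y^{\boxtimes n}\rangle|=|SJ^{\boxtimes n}w^{\boxtimes32n}|\le\kappa(S)\theta^{32n}.
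\]
Hence $1=\langle v^{\boxtimes n},y^{\boxtimes n}\rangle\le N_0(v^{\boxtimes n})\theta^{32n}$.
Lemma~\ref{lem:min} now gives an admissible multiplicative $N\le N_0$ with
$N(v)\ge\theta^{-32}=16^\tau$. Put $\|\alpha\|=N(\alpha)$ for $\alpha\in E$.

Evaluation at a point is the transpose of a letter of type (I), so $\|\alpha\|_\infty\le\|\alpha\|$.
Thus we have a norm, and $1\le\lambda(n)\le L^2\le K$. The partial sum projections again have norm at
most $L$, so $(e_i)$ is a basis of the completion. For $\beta\in E_m$ we have
$Q_m^*(\alpha\boxtimes\beta)=\alpha\otimes_m\beta$ and
$(J_mP_m)^*(\alpha\otimes_m\beta)=\alpha\boxtimes\beta$. Therefore
\[
L^{-2}\|\alpha\|\|\beta\|\le\|\alpha\otimes_m\beta\|\le L\|\alpha\|\|\beta\| .
\]
Finally, $\|v^{\otimes n}\|\ge(16/9)^{\tau n}\to\infty$, whereas $\|v^{\otimes n}\|_\infty=1$.
\end{proof}

We can now say exactly where the counterexamples to Question~\ref{q} occur.

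\begin{corollary}
Let $1\le p\le\infty$ and $K\ge1$. A $K$-multiplicative basis of exponent $p$ which is not equivalent
to the u.v.b.\ of $c_0$ or of any $\ell_q$ exists if and only if $K>1$. When $K>1$, it can be chosen
unconditional if and only if $1<p<\infty$, and democratic if and only if $p=1$.
\end{corollary}

\begin{proof}
The examples are those of Theorems~\ref{thm:unc} and~\ref{thm:end}. Theorem~\ref{thm:iso} excludes
$K=1$, and Theorem~\ref{thm:dem} excludes democratic examples with $p>1$. An unconditional
multiplicative basis of exponent $\infty$ satisfies $\|\one_A\|\asymp1$ for nonempty $A$, so it is
democratic and is excluded as well. One of exponent $1$ satisfies \eqref{eq:signs}, and is excluded by
Remark~\ref{rem:compare}.
\end{proof}

\end{document}
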